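# Markov Automata and Tarski's Exponential Function Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov automata model systems with choices, probabilistic branching, and random delays. When several objectives with deadlines are imposed, existing algorithms only approximate the achievable trade-offs. We determine the Turing degree of the exact problem. For acyclic Markov automata, achievability is equivalent to the first-order theory of the real exponential field, whose decidability is an open question of Tarski. For arbitrary Markov automata, it is equivalent to deciding whether a polynomial in $x_i$, $e^{x_i}$, $\cos x_i$, $\sin x_i$ has a zero in a given box. The lower bounds need a single deadline and a single time-dependent decision per run. The upper bounds cover all combinations of timed reachability, untimed reachability, and expected reward objectives. Hence exact multi-objective model checking is decidable if Schanuel's conjecture holds, and any unconditional algorithm for it would solve Tarski's problem.

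## 1 Introduction

Markov automata (MAs) [6] are a standard model for systems in which a scheduler acts between exponentially distributed delays. A designer usually has several requirements, such as meeting a deadline with high probability at a low expected cost. The basic question is *achievability*: does one scheduler meet all given thresholds? For Markov decision processes (MDPs), it reduces to linear programming [7]. Quatmann, Junges, and Katoen [14] extended this to MAs with untimed objectives. With deadlines, they showed that the achievable points need not form a finite polytope, and they gave an approximation scheme. Such a scheme cannot classify points on the boundary.

Consider the five-state MA of [14, Fig. 3]. After a delay of rate 1, the scheduler either moves to a goal $G_1$, or starts a second delay of rate 1 that ends in a goal $G_2$. The objectives are to reach $G_1$ eventually and to reach $G_2$ by time 2. It is optimal to head for $G_2$ exactly when the first delay is at most some $\tau\le2$. This gives $p_1=e^{-\tau}$ and $p_2=1-e^{-\tau}-\tau e^{-2}$, so the Pareto curve is
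$$p_1=\exp\big((p_1+p_2-1)\,e^2\big),\qquad e^{-2}\le p_1\le 1 .$$
Whether this curve contains a rational point with $p_1<1$ is a question of transcendence theory. As far as we know, even the irrationality of $e^{e^2}$ is open.

This paper shows that the example is typical. Achievability for acyclic MAs is Turing equivalent to the *full first-order theory* of $(\mathbb R,+,\cdot,<,\exp)$. Tarski [20] asked whether this theory is decidable. Allowing cycles adds exactly sine and cosine on bounded domains. The main obstacle for the lower bound is that achievable points form a convex set, whereas the equations to be encoded are not convex. We let one part of the automaton choose a point above a convex curve and another part choose a line below it, and the thresholds force the two to touch. For the upper bound, we give finite certificates for both answers. They rest on schedulers that are piecewise constant in time and optimal for a lexicographic order. Proofs omitted from the main text are in the appendix.

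**Related work.** Pareto curves for MDPs are computed in [7,8], and [15] adds long-run objectives for MAs. Time-bounded reachability in continuous-time Markov chains is decidable [1]. For continuous-time MDPs (CTMDPs) with one objective, piecewise constant policies are optimal [12,16].

The closest work is by Majumdar, Salamati, and Soudjani [10]. They show that the single-objective threshold problem for CTMDPs is decidable under Schanuel's conjecture. They also reduce a bounded continuous Skolem problem [4], which has one real variable, to the existence of a stationary optimal policy. Their upper bound uses a decidability theorem for bounded exponential and trigonometric functions. They note that no complete proof of that theorem has been published, and they ask for a direct argument. We give one, for any number of objectives, together with a matching lower bound.

Macintyre and Wilkie [9] proved the real exponential field decidable under Schanuel's conjecture; see [2] for a recent proof and [13] for general restricted functions. We use their unconditional reduction to the existential theory. Our Lemmas 1 and 2 adapt arguments from [21] and [9,17]. Pairing a convex program with its dual to fix exact values is an idea of Tarasov and Vyalyi [19], who used it for arithmetic circuits and semidefinite programs. We know of no earlier exact procedure for MAs with several timed objectives, and of no reduction of Tarski's problem to their verification.

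## 2 Preliminaries

**Notations.** We write $\le_{\rm lex}$ for the lexicographic order and set $0\cdot\infty=0$. *Enumerable* means recursively enumerable, possibly relative to an oracle. All input numbers are rational.

### 2.1 Models

An *MA* has a finite set of states, an initial state $s_0$, and non-negative reward functions on states and actions. A *probabilistic* state $s$ has a non-empty finite set of actions and is left immediately. A *Markovian* state $s$ has the single action $\bot$ and is left after an exponential delay of rate $E(s)>0$. Taking $\alpha$ in $s$ leads to $s'$ with probability $\mathbf P(s,\alpha,s')$. State rewards are earned per time unit.

A pair $(s,\alpha)$ is a *choice*. It is a *decision* if $s$ is probabilistic. A *scheduler* maps finite timed paths measurably to distributions over actions. As in [14], we exclude Zeno behavior: from no state can a scheduler stay among the probabilistic states forever with positive probability.

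An MA is *acyclic* if its only cycles are self-loops at Markovian states. Absorbing states are Markovian states with a self-loop.

### 2.2 Objectives

We use the objectives of [14]. The *reachability objective* $\mathbb P(\Diamond^I G)$ is the probability of being in the set $G$ at some time in $I$. Here $I=[a,b]$ with $0\le a<b$, or $I=[a,\infty)$ with $a\ge0$. The *expected reward objective* $\mathbb E(\#j,G)$ is the expected amount of the $j$-th reward earned before the first visit to $G$. It may be infinite.

### 2.3 Elementary Functions

Let $\mathcal E_n$ be the ring of functions on $\mathbb R^n$ generated over $\mathbb Q$ by all $x_i$, $e^{\pm x_i}$, $\cos x_i$, $\sin x_i$. Let $\mathcal E_n^{\exp}$ be the subring generated without $\cos$ and $\sin$. We consider three problems, in which $n$ is part of the input.

- $\mathsf{Root}$: given $f\in\mathcal E_n$ and $N\in\mathbb N$, does $f$ have a zero in $[-N,N]^n$?
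- $\mathsf{Zero}$: given $f\in\mathcal E_n$, does $f$ have a zero in $\mathbb R^n$?
- $\mathsf{Zero}_{\exp}$: the same question for $f\in\mathcal E_n^{\exp}$.

An *existential sentence* is one over $(\mathbb R,+,\cdot,<,\exp,\cos,\sin)$. Its truth reduces to $\mathsf{Zero}$, and to $\mathsf{Zero}_{\exp}$ if it has no trigonometric terms. For this, name subterms by new variables, write $x>0$ as $\exists y\,(xy^2=1)$, and combine equations by products and sums of squares. We use two facts about an arbitrary oracle $\Omega$.

**(F1)** *$\mathsf{Root}$ is decidable in $\Omega$ iff $\mathsf{Zero}$ is enumerable in $\Omega$.* From left to right, try all $N$. Conversely, the positive instances of $\mathsf{Root}$ are true existential sentences, and the negative ones are enumerable by interval arithmetic.

**(F2)** *If $\mathsf{Zero}_{\exp}$ is enumerable in $\Omega$, then the theory $\mathrm{Th}(\mathbb R_{\exp})$ of $(\mathbb R,+,\cdot,<,\exp)$ is decidable in $\Omega$.* Macintyre and Wilkie [9] proved, unconditionally, that this theory is axiomatized by a recursive subtheory together with its existential sentences. A complete theory with enumerable axioms is decidable.

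**Lemma 1.** *If $f\in\mathcal E_n$ has a zero, then there are $\xi\in\mathbb R^n$ and $F\in(\mathcal E_n)^n$ with $f(\xi)=0$, $F(\xi)=0$, and $\det F'(\xi)\ne0$. The same holds for $\mathcal E_n^{\exp}$.*

*Schanuel's conjecture* states that $\mathbb Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})$ has transcendence degree at least $n$ whenever $z_1,\dots,z_n\in\mathbb C$ are linearly independent over $\mathbb Q$.

**Lemma 2.** *If Schanuel's conjecture holds, then $\mathsf{Zero}$ is enumerable.*

## 3 Exact Multi-objective Model Checking

**Definition 1 (Achievability).** A *query* consists of objectives $\mathbb O_1,\dots,\mathbb O_d$, relations $\rhd_i\in\{<,\le,>,\ge\}$, and a point $p\in\mathbb Q^d$. It is *achievable* if some scheduler satisfies $\mathbb O_i\rhd_i p_i$ for all $i$. The problem $\mathsf{Ach}$ asks whether a given query is achievable in a given MA.

**Theorem 1.**

1. *$\mathsf{Ach}$ for acyclic MAs is Turing equivalent to $\mathrm{Th}(\mathbb R_{\exp})$.*
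2. *$\mathsf{Ach}$ for arbitrary MAs is Turing equivalent to $\mathsf{Root}$.*

*Both statements remain true if all objectives have the form $\mathbb P(\Diamond^{[0,1]}G)$ and all relations are non-strict.*

With (F1) and Lemma 2 we obtain:

**Corollary 1.** *If Schanuel's conjecture holds, then $\mathsf{Ach}$ is decidable.*

The conjecture is needed only for termination: every answer of the procedure is correct. The corollary includes the threshold problem of [10]. Indeed, uniformize a CTMDP and let the action be chosen when a jump fires. The resulting MA has the same Bellman equation, and hence the same optimal value.

**The shape of the achievable points.** The infinite polytopes of [14] have a finite description. Let $\mathbb R^{\rm RE}$ be the real field with $\exp$, $\cos$, and $\sin$ restricted to $[0,1]$.

**Proposition 1.** *For each MA, objectives, and relations, the set of achievable points $p\in\mathbb R^d$ is definable in $\mathbb R^{\rm RE}$. For $d=2$, its boundary consists of finitely many points and analytic arcs.*

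This proposition is not needed for Theorem 1.

## 4 Analysis of Markov Automata with Exact Thresholds

This section proves the upper bounds.

**Theorem 2.** *From an MA and a query one can enumerate two lists of existential sentences. The query is achievable iff the first list contains a true sentence, and not achievable iff the second does. For acyclic MAs, the sentences have no trigonometric terms.*

### 4.1 Reduction to a Bounded Horizon

Let $0=\tau_0<\dots<\tau_r=H$, with $r\ge1$, include all finite endpoints of the time intervals, and put $\tau_{r+1}=\infty$. *Phase $k$* is $[\tau_k,\tau_{k+1})$. A reachability objective is *active* in the phases contained in its interval. Reward objectives are always active. Let $G_i$ be the goal set of $\mathbb O_i$.

A *configuration* is a pair $x=(s,J)$ of a state and a set $J\subseteq\{1,\dots,d\}$. Runs start in $x_0=(s_0,\emptyset)$. Whenever a run leaves $s$ during a phase, or is in $s$ when that phase ends, we add to $J$ every $i$ that is active in the phase and has $s\in G_i$. Reward objective $i$ earns rewards only while $i\notin J$ and $s\notin G_i$.

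Almost surely no transition fires at any of the times $\tau_1,\dots,\tau_r$. So, almost surely, a run satisfies reachability objective $i$ iff $i$ is eventually added to $J$. Each phase is an MA on the set $X$ of configurations.

**Definition 2 (Outcome).** The *outcome* of a scheduler $\sigma$ is $\mathrm{out}(\sigma)=(\mu,\varrho)\in\mathbb R^m$, where $m=|X|+d$. Here $\mu$ is the distribution of the configuration at time $H$, after the update. The entry $\varrho_i$ is the expected reward earned for objective $i$ before $H$, and is zero for reachability objectives.

The set $V$ of all outcomes is convex, since schedulers can be mixed as in [14, Prop. 1]. After time $H$, only untimed objectives remain.

**Lemma 3.** *One can compute a convex semialgebraic set $T\subseteq\mathbb R^m$ such that the query is achievable iff $V\cap T\ne\emptyset$. The set $T$ depends semialgebraically on $p$.*

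### 4.2 Step Schedulers

A *grid* is a finite subset of $[0,H]$ containing $\tau_0,\dots,\tau_r$. Its *cells* are $\{0\}$ and the open intervals between consecutive grid points. Almost surely, every decision before $H$ is taken at a time that lies in a cell.

A *restriction* assigns a non-empty set of allowed actions to each cell and each probabilistic configuration. A scheduler *respects* it if almost surely all its decisions before $H$ are allowed. A *step scheduler* fixes one action for each cell and each probabilistic configuration.

For $w\in\mathbb R^m$, the number $w\cdot\mathrm{out}(\sigma)$ is an expected payoff. A Markovian configuration $x$ pays at some rate $r_w(x)$, a decision pays $r_w(x,\alpha)$, and being in $x$ at time $H$ pays $w_x$. These quantities are linear in $w$. The rate $r_w(x)$ includes the weighted action reward of $x$, multiplied by $E(x)$.

**Definition 3 (Potential).** A *potential* for $w$ is a bounded measurable function $u\colon[0,H]\times X\to\mathbb R$ with the following properties for each Markovian $x$. Within each phase, $u(\cdot,x)$ is absolutely continuous and satisfies, almost everywhere,
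$$-\partial_t u(t,x)=r_w(x)+E(x)\Big(\sum_{x'}\mathbf P(x,\bot,x')\,u(t,x')-u(t,x)\Big).\tag{1}$$
At the end $\tau$ of a phase, its left limit is $u(\tau,x^+)$, where $x^+$ is the updated configuration. Finally, $u(H,x)=w_x$.

The *deficit* of a decision $(x,\alpha)$ at time $t$ is
$$u(t,x)-r_w(x,\alpha)-\sum_{x'}\mathbf P(x,\alpha,x')\,u(t,x').$$

**Lemma 4.** *For every potential $u$ for $w$ and every scheduler $\sigma$,*
$$w\cdot\mathrm{out}(\sigma)=u(0,x_0)-\mathbb E_\sigma[\text{sum of the deficits of the decisions before }H].$$

*Proof.* Stop the run at every transition and at every end of a phase. At a Markovian configuration, variation of constants in (1) shows that $u$ equals the expected payoff until the next stop plus the expected value of $u$ there. At a decision, the same holds after subtracting the deficit. Now sum over the stops. Their expected number is finite, because the rates are bounded and Zeno behavior is excluded. So dominated convergence applies. ∎

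The *potential of a step scheduler* is the one in which its own decisions have deficit zero on all cells. This condition makes the values at probabilistic configurations affine functions of the values at Markovian ones. Then (1) is a linear equation on each cell, so this potential exists and is unique on the cells.

The next lemma is a version of Miller's theorem [12].

**Lemma 5.** *For each $w$ and each restriction, there are a potential and a refinement of the grid with two properties. On each cell, the deficit of each allowed decision is either identically zero or everywhere positive. On each cell, each probabilistic configuration has an allowed action with deficit zero.*

### 4.3 Certificates

A single weight vector cannot refute every query that is not achievable.

**Example 1.** Take the MA from Sect. 1 and, for illustration, the irrational thresholds $\mathbb O_1>e^{-2}$ and $\mathbb O_2\ge1-3e^{-2}$. They are not achievable. The only separating line is $p_2=1-3e^{-2}$, and it meets both sets. A refutation must maximize $\mathbb O_2$ first and $\mathbb O_1$ second.

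For $\mathbf w=(w_1,\dots,w_m)$ with $w_j\in[-1,1]^m$, write $\mathbf wv=(w_1\cdot v,\dots,w_m\cdot v)$. We recall lexicographic separation; see, e.g., [11].

**Lemma 6.** *For disjoint convex sets $A,B\subseteq\mathbb R^m$, some $\mathbf w$ satisfies $\mathbf wa<_{\rm lex}\mathbf wb$ for all $a\in A$ and $b\in B$.*

*Proof.* The convex set $C=A-B$ misses $0$. Choose a unit vector $w_1$ with $w_1\cdot c\le0$ for all $c\in C$. Continue with $C\cap w_1^\perp$ inside $w_1^\perp$. In dimension zero, the remaining set is empty. ∎

**Definition 4 (Certificate).** A *certificate* for $\mathbf w$ consists of a grid, restrictions $R_0\supseteq\dots\supseteq R_m$ with $R_0$ allowing everything, and a step scheduler $\sigma^*$ whose actions all lie in $R_m$. Let $u_j$ be the potential of $\sigma^*$ for $w_j$. We require, for each $j\ge1$ and each cell, that the deficit under $u_j$ is identically zero for decisions in $R_j$ and everywhere positive for decisions in $R_{j-1}\setminus R_j$.

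**Proposition 2.** *Every $\mathbf w$ has a certificate. For every certificate and every $v\in V$, we have $\mathbf wv\le_{\rm lex}\mathbf w\,\mathrm{out}(\sigma^*)$.*

*Proof.* For $j=1,\dots,m$, apply Lemma 5 to $w_j$ and $R_{j-1}$. Let $R_j$ keep the allowed decisions with deficit zero. Choose $\sigma^*$ within $R_m$ on the final grid. Its decisions have deficit zero under all $m$ potentials, so these are the potentials of $\sigma^*$.

For the second claim, suppose that $\sigma$ respects $R_{j-1}$. By Lemma 4,
$$w_j\cdot\mathrm{out}(\sigma)\le u_j(0,x_0)=w_j\cdot\mathrm{out}(\sigma^*),$$
and equality implies that $\sigma$ respects $R_j$. Every scheduler respects $R_0$, so the claim follows by induction on $j$. ∎

**Proposition 3.**

1. *$V$ is the convex hull of the outcomes of step schedulers.*
2. *$V\cap T=\emptyset$ iff there are $\mathbf w$ and a certificate for it with $\mathbf w\,\mathrm{out}(\sigma^*)<_{\rm lex}\mathbf wv$ for all $v\in T$.*

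*Proof.* The hull lies in $V$ by convexity. If some $v\in V$ were outside the hull, Lemma 6 would give a $\mathbf w$ under which $v$ exceeds all outcomes of step schedulers. This contradicts Proposition 2. The second claim follows from Lemma 6 for $V$ and $T$, together with Proposition 2. ∎

**Proof of Theorem 2.** We enumerate the discrete data: the number of grid points in each phase, the actions, and the restrictions. Grid points and weights are existentially quantified.

Let $z(t)$ consist of $w$ and the Markovian entries of the potential of a step scheduler. On a cell $(a,b)$, we have $z(t)=e^{A(b-t)}z(b^-)$ for a computable rational matrix $A$. The entries of $e^{As}$ are linear combinations of functions $s^ke^{\gamma s}\cos\beta s$ and $s^ke^{\gamma s}\sin\beta s$. The coefficients and the numbers $\beta,\gamma$ are computable real algebraic numbers. If the MA is acyclic, then $A$ is triangular after reordering, so $\beta=0$.

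Therefore potentials, deficits, and each derivative of a deficit are existentially definable. So are outcomes, by taking unit vectors for $w$. The first list states that some convex combination of finitely many outcomes of step schedulers lies in $T$. It is correct by Lemma 3 and Proposition 3(1).

The second list expresses Proposition 3(2). The comparison with all $v\in T$ is semialgebraic in $\mathbf w$ and $\mathrm{out}(\sigma^*)$, so its quantifier can be eliminated [20]. It remains to express the conditions on a deficit $g$. This is immediate on the cell $\{0\}$. On a cell $(a,b)$, the function $g$ is a linear form in $z(t)$, and we extend it analytically to $[a,b]$. By the Cayley–Hamilton theorem, $g\equiv0$ iff its derivatives of order less than $\dim A$ vanish at $b$.

For positivity, compute rational bounds $B_k\ge\sup_{[a,b]}|g^{(k)}|$ that hold for all grid points and weights. This is possible because the weights lie in $[-1,1]^m$ and the total time is $H$. We claim that $g>0$ on $(a,b)$ iff $[a,b]$ can be cut into at least two pieces such that:

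- $g>0$ at all interior cut points, and
- each piece, of length $h$ say, has an endpoint $c$ and an order $k\ge0$ with $g^{(i)}(c)=0$ for $i<k$ and $|g^{(k)}(c)|>B_{k+1}h$.

If such pieces exist, Taylor's theorem shows that $g$ has no zero in a piece other than $c$. Hence $g>0$ on $(a,b)$. Conversely, if $g>0$ on $(a,b)$, take short end pieces with $c=a$ and $c=b$, and cut the rest finely with $k=0$.

For fixed numbers of pieces, endpoints, and orders, this condition is existential. We add these data to the enumeration. ∎

## 5 Hardness of Achievability

**Theorem 3.** *From $f\in\mathcal E_n$ one can enumerate instances of $\mathsf{Ach}$ such that $f$ has a zero iff one of them is achievable. All objectives have the form $\mathbb P(\Diamond^{[0,1]}G)$, and all relations are non-strict. If $f\in\mathcal E_n^{\exp}$, then all the MAs are acyclic.*

### 5.1 From Zeros to Convex Constraints

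The *shapes* are the functions $x^2$, $e^x$, $-\cos x$, and $-\sin x$. Each shape $\varphi$ is convex on $[0,1]$, and $\varphi(0)$ and $\varphi'(0)$ are rational.

**Definition 5 (Wiring).** A *wiring* consists of shapes $\varphi_1,\dots,\varphi_k$ and a non-empty rational affine subspace $W\subseteq\mathbb R^k\times\mathbb R^k$ with direction space $W_0$. A *solution* is a point $(x,y)\in W$ with $x\in[0,1]^k$ and $y_j=\varphi_j(x_j)$ for all $j$. It is *regular* if its tangent space
$$L=\big\{\big(h,(\varphi_j'(x_j)h_j)_j\big)\ \big|\ h\in\mathbb R^k\big\}$$
satisfies $L\cap W_0=\{0\}$.

**Lemma 7.** *From $f\in\mathcal E_n$ one can enumerate wirings with two properties. If one of them has a solution, then $f$ has a zero. If $f$ has a zero, then one of them has a regular solution. For $f\in\mathcal E_n^{\exp}$, only the shapes $x^2$ and $e^x$ occur.*

We now replace the graph of a shape $\varphi$ by two convex sets. Below, $\chi$ ranges over measurable functions on $[0,1]$, and all integrals are over $s\in[0,1]$:
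$$C_\varphi=\Big\{\Big(\int\chi,\ \ \varphi(0)+\int\chi\varphi'\Big)\ \Big|\ 0\le\chi\le1\Big\},$$
$$C^*_\varphi=\Big\{\Big(\lambda,\ \ \lambda\varphi'(0)+\int\chi\varphi'',\ \ -\lambda\varphi(0)+\int\chi\,s\,\varphi''\Big)\ \Big|\ 0\le\chi\le\lambda\le1\Big\}.$$
The first set consists of points above the graph. The second consists of scaled lines below it.

**Lemma 8.**

1. *If $(x,y)\in C_\varphi$ and $(\lambda,a,b)\in C^*_\varphi$, then $x\in[0,1]$, $y\ge\varphi(x)$, and $\lambda\varphi(x)-ax+b\ge0$.*
2. *For $x,\lambda\in[0,1]$, we have $(x,\varphi(x))\in C_\varphi$ and $\lambda\cdot\big(1,\varphi'(x),x\varphi'(x)-\varphi(x)\big)\in C^*_\varphi$.*

*Proof.* Let $\chi$ and $\chi^*$ define the two points. Since $\int\chi=x$, we have
$$y-\varphi(x)=\int\big(\chi(s)-\mathbf 1_{[0,x]}(s)\big)\big(\varphi'(s)-\varphi'(x)\big)\,ds.$$
By Taylor's formula,
$$\lambda\varphi(x)-ax+b=\int\big(\chi^*(s)-\lambda\mathbf 1_{[0,x]}(s)\big)(s-x)\,\varphi''(s)\,ds.$$
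Both integrands are non-negative. For the second claim, take $\chi=\mathbf 1_{[0,x]}$ and $\chi^*=\lambda\mathbf 1_{[0,x]}$. ∎

Fix a wiring and a rational point $z_0\in W$. For $\zeta_0\in\mathbb Q^{2k}$, the *program* $\mathcal P(\zeta_0)$ has variables $(x_j,y_j)\in C_{\varphi_j}$ and $(\lambda_j,a_j,b_j)\in C^*_{\varphi_j}$ for $j=1,\dots,k$. Writing $z=(x,y)$ and $\zeta=(-a,\lambda)$, its constraints are
$$\lambda_j\ge\tfrac14,\qquad z\in W,\qquad \zeta-\zeta_0\in W_0^\perp,\qquad \zeta_0\cdot z+(\zeta-\zeta_0)\cdot z_0+\sum_jb_j\le0.\tag{2}$$
All constraints in (2) are affine with rational coefficients.

**Proposition 4.** *If some $\mathcal P(\zeta_0)$ is feasible, then the wiring has a solution. If the wiring has a regular solution, then some $\mathcal P(\zeta_0)$ is feasible.*

*Proof.* The second and third constraints give $(\zeta-\zeta_0)\cdot(z-z_0)=0$. In their presence, the last constraint is therefore equivalent to
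$$\sum_j(\lambda_jy_j-a_jx_j+b_j)\le0.\tag{3}$$
By Lemma 8(1), the $j$-th summand is at least $\lambda_j(y_j-\varphi_j(x_j))\ge0$. Since $\lambda_j>0$, feasibility forces $y_j=\varphi_j(x_j)$ for all $j$.

Now let $z=(x,y)$ be a regular solution with tangent space $L$. Then $L^\perp+W_0^\perp=\mathbb R^{2k}$, and $L^\perp$ consists of the vectors
$$\zeta(\lambda)=\big((-\lambda_j\varphi_j'(x_j))_j,\ \lambda\big),\qquad\lambda\in\mathbb R^k.$$
A surjective linear map is open. Hence the vectors $\zeta(\lambda)+\omega$ with $\lambda\in(\frac14,1)^k$ and $\omega\in W_0^\perp$ form a non-empty open set. Choose a rational point $\zeta_0=\zeta(\lambda)+\omega$ in it. Put $a_j=\lambda_j\varphi_j'(x_j)$ and $b_j=a_jx_j-\lambda_jy_j$. These values are admissible by Lemma 8(2), and every summand in (3) is zero. ∎

### 5.2 From Convex Constraints to Markov Automata

The function $\chi$ will be the probability with which a scheduler takes an action, as a function of the time left until the deadline.

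**Proposition 5.** *From a program $\mathcal P(\zeta_0)$ one can compute an MA, objectives $\mathbb P(\Diamond^{[0,1]}G_i)$ for $i=1,\dots,\ell$, and a rational polytope $\Pi\subseteq[0,1]^\ell$ with the following property. The program is feasible iff the vector of objective values lies in $\Pi$ for some scheduler. If only the shapes $x^2$ and $e^x$ occur, then the MA is acyclic.*

*Proof.* *The kernels.* Let $K$ be block diagonal with the blocks $(0)$ and $(1)$. If trigonometric shapes occur, add the permutation matrix $Z$ of a 4-cycle, indexed by $0,\dots,3$, as a third block. Put
$$M=\begin{pmatrix}K&I\\0&K\end{pmatrix},\qquad\text{so that}\qquad e^{Ms}=\begin{pmatrix}e^{Ks}&se^{Ks}\\0&e^{Ks}\end{pmatrix}.$$
We have $\cos s=(e^{Zs})_{00}-(e^{Zs})_{02}$ and $\sin s=(e^{Zs})_{01}-(e^{Zs})_{03}$. So for each shape $\varphi$ that occurs, the functions $1$, $\varphi'$, $\varphi''$, and $s\varphi''$ are rational linear combinations of entries of $e^{Ms}$. Let $\nu$ be the order of $M$, and put $\kappa_j=3-\sum_{j'}M_{jj'}\ge1$.

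*The automaton.* The initial state moves uniformly to one of the states $s_g$ for $g=1,\dots,2k$. The part starting in $s_g$ is as follows.

- In the probabilistic state $s_g$, action *enter* leads to $s_g'$ and action *skip* leads to an absorbing sink.
- The Markovian state $s_g'$ has rate 3 and leads to $s_g''$.
- In the probabilistic state $s_g''$, action *skip* leads to the sink. Action *go* leads uniformly to one of the states $(g,i,i)$ with $1\le i\le\nu$.
- The Markovian state $(g,i,j)$ has rate 3. It moves to $(g,i,j')$ with probability $M_{jj'}/3$, and to an absorbing state $(g,i,j)^\dagger$ with probability $\kappa_j/3$.

Without the block $Z$, the matrix $M$ is triangular and the MA is acyclic.

For a scheduler, let $\Lambda_g$ be the probability of *enter* in $s_g$. For $s\in[0,1]$, let $\chi_g(s)$ be $\Lambda_g$ times the probability of *go* after a sojourn of $1-s$ in $s_g'$. The families that arise are exactly the measurable ones with $0\le\chi_g\le\Lambda_g\le1$.

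*The objectives.* Put $\theta=e^{-3}$ and $Q=M-3I$. The sojourn time $1-s$ has density $3\theta e^{3s}$. We use the following goal sets.

| Goal set | $2k$ times the probability of reaching it by time 1 |
|---|---|
| $\{s_g'\}$ | $\Lambda_g$ |
| $\{s_g''\}$ | $(1-\theta)\Lambda_g$ |
| $\{(g,i,i)\mid 1\le i\le\nu\}$ | $3\theta\int_0^1\chi_g(s)\,e^{3s}\,ds$ |
| $\{(g,i,j)^\dagger\}$ | $\frac{3\theta\kappa_j}{\nu}\int_0^1\chi_g(s)\,e^{3s}\int_0^s(e^{Qt})_{ij}\,dt\,ds$ |

Call a quantity *observable* if it is a rational linear form in the objective values, with coefficients independent of the scheduler. By the first two rows, $\Lambda_g$ and $\theta\Lambda_g$ are observable. The last two rows and the identity
$$e^{Ms}=e^{3s}\Big(I+\int_0^se^{Qt}\,dt\cdot Q\Big)$$
show that every $\theta\int_0^1\chi_g(s)(e^{Ms})_{ij}\,ds$ is observable.

*The polytope.* Impose the linear constraints $\Lambda_1=\dots=\Lambda_k=1$. Under them, $\theta=\theta\Lambda_1$ is observable. Let $\chi_j$ define $(x_j,y_j)\in C_{\varphi_j}$, and let $\Lambda_{k+j}$ and $\chi_{k+j}$ define $(\lambda_j,a_j,b_j)\in C^*_{\varphi_j}$. As the scheduler varies, these points range independently over the whole sets.

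Each variable multiplied by $\theta$ is observable. So multiplying the constraints (2) by $\theta>0$ turns them into rational linear constraints on the objective values. Let $\Pi$ be the set of points of $[0,1]^\ell$ that satisfy all these constraints. ∎

**Proof of Theorem 3.** Enumerate the wirings of Lemma 7 and all $\zeta_0$. By Propositions 4 and 5, it remains to express membership in $\Pi$ by thresholds. Instances with empty $\Pi$ are discarded.

Add a new initial state. It moves with probability $\frac12$ to the old initial state, and with probability $\frac12$ to a new probabilistic state that has one action for each vertex $q$ of $\Pi$. That action leads to new absorbing states, one for each set $B\subseteq\{1,\dots,\ell\}$. The set $B$ is drawn by including each $i$ independently with probability $1-q_i$. State $B$ is added to $G_i$ for every $i\in B$.

The new value vectors are exactly the vectors $\frac12(v+\mathbf 1-q)$, where $v$ is an old value vector and $q\in\Pi$. List each objective twice, with thresholds $\ge\frac12$ and $\le\frac12$. This query is achievable iff some $v$ lies in $\Pi$. ∎

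**Proof of Theorem 1.** By Theorem 3, $\mathsf{Zero}$ is enumerable in $\mathsf{Ach}$, and $\mathsf{Zero}_{\exp}$ is enumerable in $\mathsf{Ach}$ for acyclic MAs. Only the restricted queries are used. Facts (F1) and (F2) now give both lower bounds.

Conversely, the true existential sentences are enumerable in $\mathsf{Root}$ by (F1). Those without trigonometric terms are decidable in $\mathrm{Th}(\mathbb R_{\exp})$. Search the two lists of Theorem 2 in parallel. Exactly one of the searches succeeds. ∎

## 6 Conclusion

We determined the Turing degree of exact multi-objective model checking for Markov automata. The problem is decidable under Schanuel's conjecture. We do not prove unconditional decidability: already for acyclic automata, this is equivalent to a positive answer to Tarski's question. Our reductions give no complexity bounds, and the lower bound uses an unbounded number of objectives. The degree of the problem for a fixed number of objectives remains open.

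## A Proofs About Elementary Functions

### A.1 Proof of Lemma 1

Both rings are closed under partial derivatives. Choose a zero $\xi$ of $f$ and ring elements $F_1,\dots,F_k$ that vanish at $\xi$ and have independent gradients there. Make $k$ maximal over all such choices, including the choice of $\xi$. We show that $k=n$.

Suppose $k<n$. After renumbering, $\Delta=\det(\partial F_i/\partial x_j)_{i,j\le k}$ is non-zero at $\xi$, where $\Delta=1$ if $k=0$. Near $\xi$, the common zeros of the $F_i$ form an analytic manifold $Y$ with coordinates $x_{k+1},\dots,x_n$.

For $l>k$, let $D_lg$ be the Jacobian determinant of $(F_1,\dots,F_k,g)$ with respect to $(x_1,\dots,x_k,x_l)$. The operator $D_l$ preserves the ring and acts on $Y$ as $\Delta\cdot\partial/\partial x_l$. By maximality, $g(\xi)=0$ implies $D_lg(\xi)=0$. So every iterated $D_l$-derivative of $f$ vanishes at $\xi$. By induction on the order, the Taylor series of $f|_Y$ at $\xi$ is zero. Hence $f$ vanishes on $Y$ near $\xi$.

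Move $\xi$ slightly within $Y$ so that $\xi_n$ becomes a rational number $q$. Adding $F_{k+1}=x_n-q$ contradicts maximality. ∎

### A.2 Proof of Lemma 2

Regard $\mathcal E_r$ as an image of the ring
$$\mathcal R=\mathbb Q[X_i,U_i^{\pm1},C_i,S_i\mid i\le r]\,/\,(C_i^2+S_i^2-1\mid i\le r).$$
This is a regular domain of dimension $3r$ with decidable equality. A *witness* for $f\in\mathcal E_n$ consists of:

- an integer $n\times r$ matrix $A$, which gives $g(x)=f(Ax)\in\mathcal E_r$;
- an identity $hg=\sum_{j=1}^rh_jF_j$ in $\mathcal R$;
- a rational box on which interval arithmetic proves that $h$ has no zero, and the interval Newton test proves that $F$ has a zero.

For $r=0$, the witness is the equation $f(0)=0$. Witnesses are enumerable, and a witness implies that $f$ has a zero.

Conversely, let $f$ have a zero. Choose $A$ with $r$ minimal such that $g$ has a zero, and assume $r>0$. The coordinates of every zero of $g$ are linearly independent over $\mathbb Q$. Otherwise they would be integer combinations of fewer than $r$ reals, contradicting minimality.

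Take $\xi$ and $F$ from Lemma 1 for $g$. The numbers $\xi_1,\dots,\xi_r,\mathrm i\xi_1,\dots,\mathrm i\xi_r$ are linearly independent over $\mathbb Q$. By Schanuel's conjecture, $\mathbb Q(\xi,e^\xi,\cos\xi,\sin\xi)$ has transcendence degree at least $2r$. So the prime ideal $\mathfrak p\subseteq\mathcal R$ of elements vanishing at $\xi$ has height at most $r$.

The $F_j$ are linearly independent in $\mathfrak p\mathcal R_{\mathfrak p}/\mathfrak p^2\mathcal R_{\mathfrak p}$, since their gradients at $\xi$ are independent. The local ring $\mathcal R_{\mathfrak p}$ is regular of dimension at most $r$, so the $F_j$ generate its maximal ideal. As $g\in\mathfrak p$, we obtain $hg=\sum_jh_jF_j$ with $h(\xi)\ne0$. Since $F'(\xi)$ is invertible, a sufficiently small box around $\xi$ completes the witness. ∎

## B Proofs for the Analysis of Markov Automata

### B.1 Proof of Lemma 3

Consider the MDP obtained from the last phase by ignoring time. Under any scheduler of the MA, the time-abstract run from time $H$ on is distributed like a run of this MDP from the initial distribution $\mu$. The MDP scheduler picks each action with its conditional probability given the time-abstract history since $H$, as in [14, Lemma 1]. Conversely, any MDP scheduler can be run from time $H$ on.

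Let $y_c\in[0,\infty]$ be the expected number of times that choice $c$ is taken after $H$. Each sojourn in a Markovian state $s$ has conditional mean $1/E(s)$, including the residual sojourn at time $H$. So a reward objective has value $\varrho_i+\sum_cy_c\rho_i(c)$, for computable rationals $\rho_i(c)\ge0$. A reachability objective has value
$$\mu(\{(s,J)\mid i\in J\})+\sum_{c\text{ adds }i}y_c.$$

Let $T$ consist of the pairs $(\mu,\varrho)$, with $\mu$ a distribution, for which some MDP scheduler makes these values meet the thresholds. Then the query is achievable iff $V\cap T\ne\emptyset$. The set $T$ is convex, because mixing two pairs and their schedulers mixes the values, and each threshold defines an interval.

It remains to describe the possible vectors $y$. Let $C_\infty=\{c\mid y_c=\infty\}$. Draw an edge from the source of each $c\in C_\infty$ to each of its successors. Call the strongly connected components of this graph on $X$ *classes*. A class is *trivial* if it contains no source of a choice in $C_\infty$. For a class $K$, put
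$$\mathrm{in}(K)=\mu(K)+\sum_{c\notin C_\infty}y_c\,\mathbf P(c,K).$$
We claim that $y$ arises from some scheduler iff the following conditions hold.

1. Every edge lies within a class.
2. For each class $K$, the sum of $y_c$ over all $c\notin C_\infty$ with source in $K$ is at most $\mathrm{in}(K)$, with equality if $K$ is trivial.
3. The source of every choice with $y_c>0$ is reachable from the support of $\mu$ by such choices.

*Necessity.* Suppose an edge $x\to x'$ leaves a class. Let $B$ be the set reachable from $x'$ along edges, so $x\notin B$. The expected number of entries into $B$ is infinite. The expected number of exits is finite, since exits use choices outside $C_\infty$. This is impossible, which proves condition 1. Condition 2 counts the beginnings and ends of stays in $K$, and condition 3 is clear.

*Sufficiency.* Contract each class to one state. In a class with $\mathrm{in}(K)>0$, select each of its choices $c\notin C_\infty$ with probability $y_c/\mathrm{in}(K)$, and stop with the remaining probability.

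The expected numbers of visits are the least non-negative solution of the flow equations of this chain. As $\mathrm{in}(\cdot)$ is a finite solution, they are finite. By condition 3, every class with $\mathrm{in}(K)>0$ is reached with positive probability, so it is transient. The flow equations on these classes thus have a unique solution. Hence each $c\notin C_\infty$ is selected $y_c$ times in expectation.

To realize this in the MDP, proceed as follows on each visit to a non-trivial class. Take uniformly random choices from $C_\infty$ for an independent random number of steps that is finite but has infinite mean. Continue this walk until it meets the source of the selected choice, or forever in case of a stop. Each non-trivial class is visited with positive probability by condition 3. So every choice in $C_\infty$ has infinite expected count. This proves the claim.

Once $C_\infty$ and the supports of $\mu$ and $y$ are fixed, the three conditions and the thresholds are linear constraints on $\mu$, $\varrho$, $p$, and the finite entries of $y$. A finite union and a projection yield $T$. ∎

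### B.2 Proof of Lemma 5

Fix a cell. Let $\pi$ range over the finitely many deterministic positional policies allowed on it. For a vector $v$ of values at the Markovian configurations, let $\mathrm{ext}_\pi(v)$ be its extension to $X$ in which the decisions of $\pi$ have deficit zero. This map is well defined and affine, because Zeno behavior is excluded.

Let $\mathrm{ext}(v)=\max_\pi\mathrm{ext}_\pi(v)$, taken coordinatewise. We use the standard result on finite MDPs in which every policy terminates almost surely [3]: one policy attains this maximum in all coordinates, and the maximum solves the Bellman equations. Thus all allowed decisions have non-negative deficit under $\mathrm{ext}(v)$, and each probabilistic configuration has one with deficit zero.

The map $\mathrm{ext}$ is Lipschitz. So (1) with $u(t,\cdot)=\mathrm{ext}(v(t))$ has a unique solution, which we construct backwards from $H$, cell by cell. On the cell $\{0\}$, we apply its own map $\mathrm{ext}$ to $v(0)$. This defines the potential.

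Fix a point $t_0$ in the closure of an open cell, and a side of $t_0$ within that cell. Write $v(s)$ for the solution at distance $s\ge0$ from $t_0$ on that side. We show that $u$ is analytic in $s$ near $0$.

We construct polynomials $q_k$ with $v(s)=q_k(s)+O(s^{k+1})$, starting from $q_0=v(0)$. Optimality of a policy at $q_k(s)$ is a finite system of polynomial inequalities in $s$. So one policy $\pi_k$ is optimal at $q_k(s)$ for all small $s>0$. Hence
$$\mathrm{ext}(v(s))=\mathrm{ext}_{\pi_k}(q_k(s))+O(s^{k+1}),$$
and integrating (1) gives $q_{k+1}$.

Call a function *flat* if it is $O(s^k)$ for every $k$. Some policy $\pi$ equals $\pi_k$ for infinitely many $k$, so $\mathrm{ext}(v)-\mathrm{ext}_\pi(v)$ is flat. Let $v_\pi$ be the analytic solution of the linear equation for $\pi$ with $v_\pi(0)=v(0)$. By Grönwall's inequality, $v-v_\pi$ is flat. Therefore $\mathrm{ext}(v_\pi)-\mathrm{ext}_\pi(v_\pi)$ is flat as well.

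Each coordinate of this last function is a maximum of finitely many analytic functions. It coincides with one of them for small $s\ge0$, so it vanishes there. Thus $v_\pi$ solves the nonlinear equation for small $s$. By uniqueness, $v=v_\pi$ and $u=\mathrm{ext}_\pi(v_\pi)$ there.

Each allowed deficit is therefore analytic and non-negative on that side of $t_0$. For small $s>0$, it is identically zero or everywhere positive. Compactness of $[0,H]$ gives the finite refinement. ∎

### B.3 Proof of Proposition 1

We use the following theorem of Shen [18]. Consider a continuous vector field that is affine on each cell of a finite polyhedral subdivision of $\mathbb R^n$. For each $H$, there is a number $N$ such that every trajectory of duration at most $H$ splits into at most $N$ arcs, each contained in one polyhedron.

Allow all actions in Appendix B.2, and append $w$ to $v$ as constant coordinates. Subdivide the space by the hyperplanes on which two maps $\mathrm{ext}_\pi$ agree in some coordinate. On each resulting polyhedron one policy is optimal, so Shen's theorem applies in each phase. By Lemma 4, there is thus an $N$ such that, for every $w$, some step scheduler with at most $N$ open cells maximizes $w\cdot v$ over $v\in V$.

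Let $V_N$ be the set of outcomes of these step schedulers, allowing cells of length zero. It is compact, since outcomes depend continuously on the grid points. So $\mathrm{conv}\,V_N$ is a closed convex subset of $V$ with the same support function as $V$. Hence $V=\mathrm{conv}\,V_N$.

The formulas in the proof of Theorem 2 apply $\exp$, $\cos$, and $\sin$ only to bounded arguments. With Carathéodory's theorem, they define $V$ in $\mathbb R^{\rm RE}$. By Lemma 3, the set of achievable points is definable too. It is therefore globally subanalytic, and the claim for $d=2$ follows from analytic cell decomposition [5]. ∎

## C Proofs for Hardness

### C.1 Proof of Lemma 7

Enumerate all $n$-tuples $F$ from the relevant ring, all signs $\varepsilon\in\{\pm1\}^n$, and all positive integers $N$ and $B$. Substitute $\varepsilon_iNx_i$ for $x_i$ in $f$ and $F$. Multiply each function by a product of exponentials to remove negative powers. This gives polynomials $\tilde f$ and $\tilde F$ in $x_i$, $e^{x_i}$, $\cos x_i$, and $\sin x_i$. These operations preserve the existence of zeros and the non-singularity of a zero of $F$.

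Evaluate $\tilde f$ and $\tilde F$ by a circuit of rational affine operations and gates that apply shapes. Each variable $x_i$ is the input of an exponential gate and, if needed, of two trigonometric gates. Products are computed as $ab=\frac14\big((a+b)^2-(a-b)^2\big)$. Each square $t^2$ is computed by a gate with input $t'=(t+B)/(2B)$, using
$$t^2=4B^2t'^2-4B^2t'+B^2.$$

Give the wiring one input coordinate and one output coordinate per gate. The inputs of the exponential gates represent the variables. Let $W$ state that every other input equals its affine expression in earlier coordinates, and that the affine expressions for $\tilde f$ and $\tilde F$ are zero. Discard the wiring if $W$ is empty. Any solution is a correct evaluation of the circuit, so it yields a zero of $f$.

Now let $f$ have a zero, and take $\xi$ and $F$ from Lemma 1. For suitable $\varepsilon$ and $N$, the rescaled point $\tilde\xi$ lies in $[0,1]^n$. For large $B$, all inputs of squaring gates at $\tilde\xi$ lie in $[0,1]$ as well. Evaluating the circuit at $\tilde\xi$ thus gives a solution.

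Consider a vector in $L\cap W_0$ for this solution. By the chain rule, it is determined by its components $h\in\mathbb R^n$ at the variables, and these satisfy $\tilde F'(\tilde\xi)\,h=0$. Hence $h=0$, and the solution is regular. ∎
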